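\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eqd}{\stackrel{d}{=}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}

\begin{document}

\title[Diagonal stochastic recurrence equations]
{A short proof of regular variation for diagonal stochastic recurrence equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Damek proved that a solution of $\bfX\eqd\bfA\bfX+\bfB$, with $\bfA$ diagonal
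and independent of $\bfX$, is regularly varying in the nonstandard sense. We
give a short proof under the same assumptions, by reduction to scalar
equations. Coordinates of one block are handled through their minimum, taken
with suitable signs. Coordinates of different blocks are handled through their
geometric mean. The only result from renewal theory that we need is Blackwell's
theorem on the line.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\bfA_n,\bfB_n)$ be independent copies of a pair $(\bfA,\bfB)$, made of a
$d\times d$ matrix and a vector. The stationary laws of the recursion
$\bfX_n=\bfA_n\bfX_{n-1}+\bfB_n$ are the solutions of
\begin{equation}\label{affine}
\bfX\eqd\bfA\bfX+\bfB
\end{equation}
in which $\bfX$ is independent of $(\bfA,\bfB)$. This note concerns
\eqref{affine} for $\bfA=\diag(A_1,\dots,A_d)$. Following Damek \cite{Dam}, we
require only that $\bfX$ be independent of $\bfA$, and allow $\bfB$ to depend on
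both.

Each coordinate has its own exponent $\alpha_j$, given by
$\E|A_j|^{\alpha_j}=1$. The appropriate scaling is therefore
\[
\delta_t x=(t^{1/\alpha_1}x_1,\dots,t^{1/\alpha_d}x_d),\qquad t>0.
\]
The main theorem of \cite{Dam} says that the measures
$t\P(\delta_{t^{-1}}\bfX\in\cdot\,)$ converge away from the origin, and that
their limit lives on certain coordinate subspaces, called blocks. Our purpose is
to give a simpler proof of it.

\subsection{Matrix iterations}
The study of the tail of $\bfX$ goes back to Kesten \cite{Kes}. Goldie
\cite{Gol} treated $d=1$ by his implicit renewal theorem, and Buraczewski, Damek,
Guivarc'h, Hulanicki and Urban \cite{BDGHU} treated similarities. Diagonal
matrices occur in BEKK-ARCH and CCC-GARCH models. Mentemeier and Wintenberger
\cite{MW} proved regular variation when all $A_j$ are affine functions of one
random variable, and the general diagonal case was settled in \cite{Dam}. More
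recently, Damek and Mentemeier \cite{DM} found the exact order of the joint tail
of two blocks under stronger assumptions.

The proof in \cite{Dam} solves three renewal equations. The first, on
$\R\times\Z_2^n$, describes a single block. As in \cite{BDGHU}, it requires
H\"older test functions and a check of direct Riemann integrability. The second,
on $(\R\setminus\{0\})^2$, gives asymptotic independence of different blocks.
The third gives moments of the coordinates. The blocks are then put together by
a further approximation and an argument from \cite{MW}.

\subsection{Reduction to scalar equations}
After a change of variables all $\alpha_j$ equal $1$. Within a block, the
function
\[
y\longmapsto\min_{j\in J}|y_j|\prod_{j\in K}\sgn y_j,\qquad K\subset J,
\]
is Lipschitz and turns the action of $\bfA$ into multiplication by a real random
variable. So Goldie's one dimensional theorem applies to it, and a sum over $K$
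gives the tail of the vector in any orthant. This replaces the first renewal
equation. The other two are replaced by one elementary moment lemma, which shows
in particular that $|X_i|^{\alpha_i/2}|X_j|^{\alpha_j/2}$ is integrable when
$i,j$ belong to different blocks. Orthants determine the limit on all of
$\R^d\setminus\{0\}$ at once, so the blocks need not be put together.

Several ingredients are borrowed. The change of variables is the usual
standardization \cite[Section 6.5.6]{Res}. Testing regular variation on scalar
functions, minima among them, is a familiar device; see \cite{BDM,DR}. The blocks,
the strict inequality \eqref{strict} and the use of H\"older's inequality in
Lemma \ref{moments} come from \cite{Dam}. Mixed moments of $\bfX$ are also
estimated in \cite{DM}, for $\bfX$ independent of $(\bfA,\bfB)$. No result of
these works is assumed here. Goldie's theorem, which \cite{Dam} quotes, is proved
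in Section \ref{onedim} in the form that we use.

\section{Main results}

Throughout, $\bfA=\diag(A_1,\dots,A_d)$, $\bfB$ and $\bfX$ are defined on one
probability space, \eqref{affine} holds, and $\bfX$ is independent of $\bfA$. We
assume that there are $\alpha_1,\dots,\alpha_d>0$ and $\sigma>0$ such that, for
every $j$,
\begin{gather}
\text{the law of $\log|A_j|$ given $A_j\ne0$ is non-arithmetic,}\label{A0}\\
\E|A_j|^{\alpha_j}=1,\label{A1}\\
\E|A_j|^{\alpha_j}\log^+|A_j|<\infty,\qquad
\E|B_j|^{\alpha_j+\sigma}<\infty.\label{A2}
\end{gather}
Non-arithmetic means not concentrated on $h\Z$ for any $h>0$. Put
\[
|x|_\alpha=\max_j|x_j|^{\alpha_j},\qquad S^{d-1}=\{x:|x|_\alpha=1\},
\]
and let $\bfC(\R^d)$ consist of the bounded continuous functions that vanish in a
neighborhood of $0$.

Write $i\sim j$ if $|A_i|^{\alpha_i}=|A_j|^{\alpha_j}$ a.s. The classes
$I_1,\dots,I_p$ of this relation are the \emph{blocks}. With $d_l=|I_l|$, we
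identify $\R^{d_l}$ with the subspace $\{x:x_j=0\text{ for }j\notin I_l\}$. We
write $x^{(l)}$ for the projection of $x$ onto it, and
$S^{d_l-1}=S^{d-1}\cap\R^{d_l}$. Measures on these subsets are regarded as
measures on $\R^d$. The following statement contains both theorems of
\cite[Section 2]{Dam}.

\begin{thm}[Damek]\label{main}
Assume \eqref{A0}--\eqref{A2}. There are finite measures $\wt\nu_l$ on
$S^{d_l-1}$ such that the Radon measures $\Lambda_l$ on $\R^{d_l}\setminus\{0\}$
defined by
\begin{equation}\label{polar}
\langle f,\Lambda_l\rangle=\int_0^\infty\int_{S^{d_l-1}}f(\delta_s\omega)\,
d\wt\nu_l(\omega)\,\frac{ds}{s^2}
\end{equation}
satisfy
\begin{equation}\label{conv}
\lim_{t\to\infty}t\,\E f(\delta_{t^{-1}}\bfX)=\sum_{l=1}^p\langle f,\Lambda_l\rangle,
\qquad f\in\bfC(\R^d).
\end{equation}
With $c_l=\wt\nu_l(S^{d_l-1})$ and $c_\infty=c_1+\dots+c_p$, we have
\begin{equation}\label{tails}
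\lim_{t\to\infty}t\,\P(|\bfX^{(l)}|_\alpha>t)=c_l,\qquad
\lim_{t\to\infty}t\,\P(|\bfX|_\alpha>t)=c_\infty .
\end{equation}
If $c_\infty>0$, then, weakly on $S^{d-1}$ as $t\to\infty$,
\begin{equation}\label{spectral}
\P\bigl(\delta_{|\bfX|_\alpha^{-1}}\bfX\in\cdot\ \big|\ |\bfX|_\alpha>t\bigr)
\longrightarrow\nu=c_\infty^{-1}\sum_{l=1}^p\wt\nu_l .
\end{equation}
If $\bfX$ is also independent of $\bfB$, all this remains true with $\sigma=0$.
\end{thm}

\noindent{\bf Remark.} As in \cite{Dam}, $c_\infty$ may vanish. It is positive
exactly when $\lim_{t\to\infty}t\,\P(|X_j|^{\alpha_j}>t)>0$ for some $j$. This is
a separate, one dimensional question, for which see \cite[Theorem 4.1]{Gol} and
\cite[Section 6]{Dam}.

\medskip
After the preparations below, we find the tail of $\bfX$ in orthants, in Section
\ref{homogeneous} for one block and in Section \ref{indep} for several. Theorem
\ref{main} is deduced in Section \ref{conclusion}.

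\subsection{Change of variables}
Let $\Psi(x)=(\sgn(x_j)|x_j|^{\alpha_j})_{j\le d}$, where $\sgn0=0$, and let
$\|\cdot\|$ be the maximum norm. Then $\Psi$ is a homeomorphism of $\R^d$ that
preserves each $\R^{d_l}$, and
\begin{equation}\label{Psi}
\Psi(\delta_tx)=t\Psi(x),\qquad\|\Psi(x)\|=|x|_\alpha .
\end{equation}
Put
\[
\bfY=\Psi(\bfX),\qquad\bfY'=\Psi(\bfA\bfX+\bfB),\qquad\bfM=\Psi(A_1,\dots,A_d).
\]
Vectors are multiplied coordinatewise, so that $\Psi(\bfA\bfX)=\bfM\bfY$. Note
that $\bfY'\eqd\bfY$, that $\bfM$ is independent of $\bfY$, and that the $M_j$
satisfy the conditions imposed on the $A_j$, with exponent $1$. Also, $i\sim j$
means $|M_i|=|M_j|$ a.s.

\subsection{Moments}
\begin{lem}\label{contraction}
Let $Z,Z',N,D$ be random variables with values in $[0,\infty)$. Suppose that
$Z'\eqd Z$, that $N$ is independent of $Z$, and that $Z'\le NZ+D$. If $\E N<1$
and $\E D<\infty$, then $\E Z<\infty$.
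\end{lem}

\begin{proof}
Let $k=\E N$ and $T>0$. By Jensen's inequality, conditionally on $Z$,
\[
\E[Z\wedge T]=\E[Z'\wedge T]\le\E[(NZ)\wedge T]+\E D\le\E[(kZ)\wedge T]+\E D .
\]
So the nonnegative variable $Z\wedge T-(kZ)\wedge T$ has mean at most $\E D$. Let
$T\to\infty$. Fatou's lemma gives $(1-k)\E Z\le\E D$.
\end{proof}

Write $b=|\bfB|_\alpha$ and $V=\|\bfM\bfY\|$. For $\rho>1$ and $x,y\ge0$ we have
\begin{equation}\label{max}
x+y\le\max\Bigl(\rho x,\ \frac{\rho}{\rho-1}\,y\Bigr).
\end{equation}
Apply this to $|A_jX_j|+|B_j|$ and raise to the power $\alpha_j$. It follows that
for every $\theta>1$ there is a constant $C_\theta$ such that
\begin{equation}\label{basic}
|Y_j'|\le\theta|M_jY_j|+C_\theta b,\qquad j=1,\dots,d.
\end{equation}

\begin{lem}\label{moments}
We have $\E[b^\gamma V^{1-\gamma}]<\infty$ for $0<\gamma\le1$, and
$\E\|\bfY'-\bfM\bfY\|<\infty$.
\end{lem}

\begin{proof}
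Clearly $\E b<\infty$. Let $0<s<1$. By \eqref{A0}, $|M_j|$ is not constant, so
$\theta^s\E|M_j|^s<1$ for $\theta$ close to $1$. By \eqref{basic},
$|Y_j'|^s\le\theta^s|M_j|^s|Y_j|^s+C_\theta^sb^s$, and Lemma \ref{contraction}
gives $\E|Y_j|^s<\infty$. Hence $\E\|\bfY\|^s<\infty$ and, by independence,
$\E V^s<\infty$.

Let $0<\gamma<1$. If $\sigma>0$, then $\E b^q<\infty$ for some $q>1$, and
H\"older's inequality gives
\begin{equation}\label{holder}
\E[b^\gamma V^{1-\gamma}]\le(\E b^q)^{\gamma/q}(\E V^s)^{1-\gamma/q}<\infty,
\qquad s=\frac{1-\gamma}{1-\gamma/q}<1 .
\end{equation}
If $\sigma=0$ and $\bfX$ is independent of $\bfB$, use instead
$b^\gamma V^{1-\gamma}\le b\|\bfY\|^{1-\gamma}+\|\bfM\|\,\|\bfY\|^{1-\gamma}$.
Each term is a product of two independent integrable variables.

Finally, if $\alpha_j\le1$, then $|Y_j'-M_jY_j|\le2|B_j|^{\alpha_j}\le2b$. If
$\alpha_j>1$, the mean value theorem gives
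\[
|Y_j'-M_jY_j|\le\alpha_j|B_j|\bigl(|A_jX_j|+|B_j|\bigr)^{\alpha_j-1}
\le C\bigl(b^{1/\alpha_j}V^{1-1/\alpha_j}+b\bigr).\qedhere
\]
\end{proof}

The proof of Theorem \ref{main} makes no further use of $\sigma$.

\section{Homogeneous case}\label{homogeneous}

We use the following case of the implicit renewal theorem
\cite[Theorem 2.3]{Gol}. It is proved in Section \ref{onedim}.

\begin{thm}[Goldie]\label{goldie}
Let $N,R,R'$ be real random variables. Suppose that $\E|N|=1$,
$\E|N|\log^+|N|<\infty$, and that the law of $\log|N|$ given $N\neq0$ is
non-arithmetic. If $N$ is independent of $R$, $R'\eqd R$ and
$\E|R'-NR|<\infty$, then $t\,\P(R>t)$ has a finite limit as $t\to\infty$.
\end{thm}

\begin{thm}\label{hom}
Let $J$ be a nonempty subset of a block, and let $u_j\ne0$ for $j\in J$. Then
$t\,\P(Y_j/u_j>t\text{ for all }j\in J)$ has a finite limit as $t\to\infty$.
\end{thm}

\begin{proof}
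Dividing $Y_j$ and $Y_j'$ by $u_j$ preserves the identity $\bfY'\eqd\bfY$, the
independence of $\bfM$ and $\bfY$, and the integrability of $\bfY'-\bfM\bfY$. We
use nothing else about $\bfY$ and $\bfY'$, so we may take $u_j=1$. For
$K\subset J$ define
\[
\varphi_K(y)=\min_{j\in J}|y_j|\prod_{j\in K}\sgn y_j .
\]
Since the $|M_j|$, $j\in J$, coincide, almost surely
\[
\varphi_K(\bfM\bfY)=\varphi_K(\bfM)\,\varphi_K(\bfY),\qquad
|\varphi_K(\bfM)|=|M_j|\quad(j\in J).
\]
Moreover, $|\varphi_K(y)-\varphi_K(z)|\le\|y-z\|$. This is clear if
$\sgn y_j=\sgn z_j$ for all $j\in K$. If the signs differ at some $j\in K$, then
\[
|\varphi_K(y)|+|\varphi_K(z)|\le|y_j|+|z_j|=|y_j-z_j| .
\]
Therefore, by Lemma \ref{moments},
\[
\E|\varphi_K(\bfY')-\varphi_K(\bfM)\varphi_K(\bfY)|\le\E\|\bfY'-\bfM\bfY\|<\infty .
\]
Theorem \ref{goldie}, with $N=\varphi_K(\bfM)$, $R=\pm\varphi_K(\bfY)$ and
$R'=\pm\varphi_K(\bfY')$, shows that $t\,\P(\pm\varphi_K(\bfY)>t)$ converges. The
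result follows by taking expectations at $y=\bfY$ in the identity
\begin{align*}
\one\{y_j>t\text{ for all }j\in J\}
&=\one\Bigl\{\min_{j\in J}|y_j|>t\Bigr\}\prod_{j\in J}\frac{1+\sgn y_j}{2}\\
&=2^{-|J|}\sum_{K\subset J}\bigl(\one\{\varphi_K(y)>t\}-\one\{-\varphi_K(y)>t\}\bigr).
\qedhere
\end{align*}
\end{proof}

\section{Asymptotic independence}\label{indep}

\begin{thm}\label{asym}
If $i\not\sim j$, then $\E|Y_iY_j|^{1/2}<\infty$. Consequently, for every $r>0$,
\[
\lim_{t\to\infty}t\,\P(|Y_i|>rt,\ |Y_j|>rt)=0 .
\]
\end{thm}

\begin{proof}
Let $Z=|Y_iY_j|^{1/2}$, $Z'=|Y_i'Y_j'|^{1/2}$ and $N=|M_iM_j|^{1/2}$. Since
$i\not\sim j$,
\begin{equation}\label{strict}
\E N=1-\tfrac12\,\E\bigl(|M_i|^{1/2}-|M_j|^{1/2}\bigr)^2<1 .
\end{equation}
Choose $\theta>1$ with $\theta\,\E N<1$. Multiply the inequalities \eqref{basic}
for $i$ and $j$ and take square roots. This gives
\begin{equation}\label{geom}
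Z'\le\theta NZ+D,\qquad D=(2\theta C_\theta\,bV)^{1/2}+C_\theta b .
\end{equation}
By Lemma \ref{moments}, $\E D<\infty$, and so $\E Z<\infty$ by Lemma
\ref{contraction}. The probability in the statement is at most
$\P(Z>rt)=o(t^{-1})$.
\end{proof}

\noindent{\bf Remark.} Theorem \ref{main} needs no rate here, but for $\sigma>0$
the same argument gives the logarithmic rate of \cite[Section 4]{Dam}. For
$0<\beta\le1$, the function $\Phi(x)=x(1+\log^+x)^\beta$ is increasing and
submultiplicative. So \eqref{max} and \eqref{geom} give
\[
\Phi(Z')\le\Phi(\theta^2N)\,\Phi(Z)+\Phi\bigl(\theta D/(\theta-1)\bigr).
\]
Since $N\le\max(|M_i|,|M_j|)$, dominated convergence shows that
$\E\Phi(\theta^2N)<1$ when $\theta-1$ and $\beta$ are small. H\"older's
inequality, used as in \eqref{holder}, shows that $D$ has a moment of some order
greater than $1$. By Lemma \ref{contraction}, $\E\Phi(Z)<\infty$, and hence
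$\P(Z>rt)=O(t^{-1}(\log t)^{-\beta})$.

\section{Proof of Theorem \ref{main}}\label{conclusion}

By \eqref{Psi}, it suffices to prove the theorem for $\bfY$, with multiplication
by $t$ in place of $\delta_t$ and $\|\cdot\|$ in place of $|\cdot|_\alpha$. The
measures for $\bfX$ are then the images under $\Psi^{-1}$. Accordingly, in this
section $S^{d-1}=\{\|y\|=1\}$. Let $\lambda_t=t\,\P(t^{-1}\bfY\in\cdot\,)$.

\medskip
{\bf Step 1. Existence of the limit.} By an \emph{orthant} we mean a set
\[
O=\{y:y_j/u_j>1\text{ for all }j\in J\},\qquad J\neq\emptyset,\quad u_j\ne0 .
\]
For every orthant, $\lambda_t(O)$ has a finite limit. This is Theorem \ref{hom}
if $J$ lies in one block. Otherwise the limit is $0$ by Theorem \ref{asym}.
Taking $J=\{j\}$ and $u_j=\pm1$, we see that $t\,\P(\|\bfY\|>t)$ is bounded by
some $C$. Hence
\begin{equation}\label{bound}
\lambda_t(\|y\|>r)\le C/r,\qquad r,t>0 .
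\end{equation}

Let $f\in C_c(\R^d\setminus\{0\})$, with $f(y)=0$ for $\|y\|\le r$. Round the
coordinates towards zero by putting
\[
q_n(y)_j=\frac1n\sum_{k=1}^{n^2}\bigl(\one\{y_j>k/n\}-\one\{y_j<-k/n\}\bigr).
\]
Then $f\circ q_n\to f$ uniformly, and $f\circ q_n$ also vanishes for
$\|y\|\le r$. By \eqref{bound},
\[
\sup_{t>0}|\langle f-f\circ q_n,\lambda_t\rangle|
\le Cr^{-1}\|f-f\circ q_n\|_\infty\longrightarrow0\qquad(n\to\infty).
\]
Now $f\circ q_n$ is a function of finitely many indicators $\one\{y_j/u>1\}$. It
is therefore a polynomial in them, with constant term $f(0)=0$. Every other
monomial is zero or the indicator of an orthant. So
$\langle f\circ q_n,\lambda_t\rangle$ converges as $t\to\infty$, and hence so
does $\langle f,\lambda_t\rangle$. By the Riesz theorem there is a Radon measure
$\Lambda$ on $\R^d\setminus\{0\}$ such that
\begin{equation}\label{vague}
\langle f,\lambda_t\rangle\longrightarrow\langle f,\Lambda\rangle
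\end{equation}
for all such $f$. In particular,
\begin{equation}\label{open}
\Lambda(G)\le\liminf_{t\to\infty}\lambda_t(G)\qquad
\text{for open }G\subset\R^d\setminus\{0\},
\end{equation}
so $\Lambda$ satisfies \eqref{bound} too. Cutting $f$ off outside a large ball
thus changes both sides of \eqref{vague} by a uniformly small amount, and
\eqref{vague} extends to $f\in\bfC(\R^d)$.

\medskip
{\bf Step 2. Form of the limit.} By \eqref{open} and Theorem \ref{asym},
$\Lambda(|y_i|>r,\,|y_j|>r)=0$ whenever $i\not\sim j$ and $r>0$. So $\Lambda$ is
the sum of its restrictions $\Lambda_l$ to the disjoint sets
$\R^{d_l}\setminus\{0\}$. This proves \eqref{conv}.

Letting $t\to\infty$ in
$\langle f(\cdot/r),\lambda_t\rangle=r^{-1}\langle f,\lambda_{rt}\rangle$ gives
$\Lambda(rW)=r^{-1}\Lambda(W)$ for Borel sets $W$ and $r>0$. For Borel
$U\subset S^{d_l-1}$ define
\[
\wt\nu_l(U)=\Lambda\{s\omega:s>1,\ \omega\in U\}\le C .
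\]
Then $\Lambda\{s\omega:s>r,\ \omega\in U\}=\wt\nu_l(U)\int_r^\infty s^{-2}\,ds$
for all $r>0$. These values determine $\Lambda_l$, and \eqref{polar} follows.

\medskip
{\bf Step 3. Tails and the spectral measure.} By the portmanteau theorem,
\eqref{vague} holds for every bounded Borel function that vanishes near $0$ and
is continuous $\Lambda$-a.e. We apply this to
\[
\one\{\|y^{(l)}\|>1\}\qquad\text{and}\qquad
g(y/\|y\|)\,\one\{\|y\|>1\},\quad g\in C(S^{d-1}).
\]
The discontinuities of each of these functions lie in a set that meets every ray
from $0$ at most once. By \eqref{polar}, that set is $\Lambda$-null. We obtain
\[
t\,\P(\|\bfY^{(l)}\|>t)\to c_l,\qquad
t\,\E\bigl[g(\bfY/\|\bfY\|);\,\|\bfY\|>t\bigr]\to\sum_{l=1}^p\langle g,\wt\nu_l\rangle .
\]
With $g=1$ this is \eqref{tails}. If $c_\infty>0$, dividing the second relation
by $t\,\P(\|\bfY\|>t)$ gives \eqref{spectral}.\qed

\section{One dimensional case}\label{onedim}

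It remains to prove Theorem \ref{goldie}. We follow the plan of \cite{Gol}:
telescoping, a change of measure, and passage to the times at which the sign of
the product is positive. We use Blackwell's theorem in the following form
\cite[Sections VI.10 and XI.9]{Fel}.

\begin{thm}[Blackwell]\label{blackwell}
Let $\mu$ be a non-arithmetic probability measure on $\R$ with finite mean $m>0$,
and let $U=\sum_{n\ge0}\mu^{*n}$. For every $h>0$, the function
$x\mapsto U((x,x+h])$ is bounded on $\R$ and tends to $h/m$ as $x\to+\infty$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{goldie}]
Let $N_1,N_2,\dots$ be independent copies of $N$, independent of $(N,R,R')$. Put
$\Pi_0=1$ and $\Pi_n=N_1\cdots N_n$.

\medskip
{\bf Step 1. Change of measure.} Under a new probability $\wt\P$, let the $N_n$
be i.i.d.\ with law $|x|\,\P(N\in dx)$. Then $S_n=\log|\Pi_n|$ is a random walk
with non-arithmetic steps of finite mean $m=\E|N|\log|N|$. We have $m>0$, because
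$x\log x>x-1$ for $x\ne1$. Define
\[
U_\pm(I)=\sum_{n\ge0}\wt\P(\pm\Pi_n>0,\ S_n\in I).
\]
We claim that there are constants $\kappa_\pm$ such that, for every $h>0$,
\begin{equation}\label{claim}
\sup_{x\in\R}U_\pm((x,x+h])<\infty,\qquad
\lim_{x\to+\infty}U_\pm((x,x+h])=\kappa_\pm h .
\end{equation}
If $N\ge0$ a.s., then $U_-=0$ and Theorem \ref{blackwell} applies to $U_+$.
Otherwise, let $T_\pm$ be the first $n\ge1$ with $\pm\Pi_n>0$. Neither exceeds
the index of the second negative factor, so both have finite mean. Let $\mu_\pm$
be the law of $S_{T_\pm}$ under $\wt\P$. By the strong Markov property,
\[
U_+=\sum_{n\ge0}\mu_+^{*n},\qquad U_-=\mu_-*U_+ .
\]
By Wald's identity, $\mu_+$ has finite mean $m\,\wt\E T_+>0$. If $x\ne0$ lies in
the support of $N$, then the support of $\mu_+$ contains $\log x$ when $x>0$, and
$2\log|x|$ when $x<0$. So if $\mu_+$ were arithmetic, $S_1$ would be arithmetic
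too. Thus Theorem \ref{blackwell} gives \eqref{claim} for $U_+$, and dominated
convergence gives it for $U_-$.

\medskip
{\bf Step 2. Telescoping.} Fix $a>1$ and $t>0$, and let
$H(x)=\int_0^x\one\{t<s\le at\}\,ds$. Since $\E|N|^{1/2}<1$, we have $\Pi_n\to0$
in $\P$-probability, and so $\E H(\Pi_nR)\to0$. Also $\Pi_nR'\eqd\Pi_nR$ and
$\Pi_nNR\eqd\Pi_{n+1}R$. Therefore
\begin{align*}
\int_t^{at}\P(R>s)\,ds=\E H(R)
&=\sum_{n\ge0}\E\bigl[H(\Pi_nR')-H(\Pi_nNR)\bigr]\\
&=\E\int_{NR}^{R'}G_t(z)\,dz,
\end{align*}
where the last integral is oriented and, for $z\ne0$,
\[
G_t(z)=\sum_{n\ge0}\E\bigl[\Pi_n\one\{t<\Pi_nz\le at\}\bigr]
=\sgn(z)\,U_{\sgn z}\Bigl(\Bigl(\log\frac t{|z|},\,\log\frac{at}{|z|}\Bigr]\Bigr).
\]
All terms of this series have the sign of $z$, and by \eqref{claim} its sum is
bounded uniformly in $t$ and $z$. Since $\E|R'-NR|<\infty$, this justifies the
use of Fubini's theorem above. It also gives, by dominated convergence,
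\[
\lim_{t\to\infty}\int_t^{at}\P(R>s)\,ds=c\log a,\qquad
c=\E\int_{NR}^{R'}\sgn(z)\,\kappa_{\sgn z}\,dz .
\]
Finally, by monotonicity,
\[
\frac1{a-1}\int_t^{at}\P(R>s)\,ds\le t\,\P(R>t)
\le\frac a{a-1}\int_{t/a}^{t}\P(R>s)\,ds .
\]
Letting $t\to\infty$ and then $a\downarrow1$, we get $t\,\P(R>t)\to c$.
\end{proof}

\end{document}
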